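\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype}
\usepackage[hidelinks,hypertexnames=false]{hyperref}
\newtheoremstyle{paper}{6pt}{6pt}{\normalfont}{}{\bfseries}{.}{.5em}{}
\theoremstyle{paper}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\title{\large\bfseries Reconstruction from the Spectral Radius of Weighted Token Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Place a token of one of $d$ colours on each vertex of a graph $G$, and let a
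fixed local rule give a weight to each change of one token or of two adjacent
tokens. This defines a weighted token graph, or equivalently a
nearest-neighbour quantum spin Hamiltonian on $G$. We prove that, once $d$
exceeds an absolute constant, almost every positive symmetric rule has the
following property: the spectral radius of the weighted token graph determines
$G$ up to isomorphism, among all finite graphs. Thus the ground-state energy of
one fixed spin model is a complete graph invariant. For almost every Hermitian
rule, the spectrum is a complete invariant. No classical spin model has this
property.
\end{abstract}

\section{Introduction}
Unless weights are mentioned, a graph is finite and simple. The token graph
$F_k(G)$ has the $k$-subsets of $V(G)$ as vertices, and joins two of them when
their symmetric difference is an edge of $G$. We study a weighted version with
coloured tokens.

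Fix $d$ and write $[d]=\{1,\ldots,d\}$. A \emph{rule} is a pair $\theta=(g,h)$
of square matrices, indexed by $[d]$ and $[d]^2$ respectively, with
$h(ab,a'b')=h(ba,b'a')$. For a graph $G$, put
\begin{equation}\label{eq:token-matrix}
 M_G(\theta)=\sum_{v\in V(G)}g_v+\sum_{uv\in E(G)}h_{uv}
 \qquad\text{on }(\mathbb C^d)^{\otimes V(G)},
\end{equation}
where the subscripts name the tensor factors on which the matrices act.
A rule is \emph{symmetric} if $g,h$ are real symmetric, and \emph{positive} if
all their entries are positive. For such a rule, $M_G(\theta)$ is the adjacency
matrix of a weighted graph with loops on $[d]^{V(G)}$, the \emph{weighted token
graph} of $G$. In physical terms, $-M_G(\theta)$ is a nearest-neighbour
Hamiltonian with the same field at every vertex and the same coupling on every
edge. If $d=2$, $g=0$ and $h$ exchanges two different colours, then
\eqref{eq:token-matrix} is the adjacency matrix of $\bigsqcup_kF_k(G)$.

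Fabila-Monroy et al.\ \cite{tokens} conjectured that $F_k(G)$ determines $G$.
Fabila-Monroy and Trujillo-Negrete \cite{free} proved this for connected graphs
without an induced $C_4$ or diamond, and Luo \cite{almost} proved it for almost
every graph. Luo and Hu \cite{two} settled the case $k=2$. These theorems
recover the root from the entire isomorphism type of the token graph.

The spectral form of the question is older. Rudolph \cite{rudolph} observed that
token graphs are the blocks of the exchange Hamiltonian, and proposed the
energies of interacting particles as graph invariants. Audenaert, Godsil, Royle
and Rudolph \cite{squares} developed this proposal. With a bounded number of
particles the answer is negative. Alzaga, Iglesias and Pignol \cite{alzaga},
and Barghi and Ponomarenko \cite{barghi}, showed that for each $k$ there are
nonisomorphic graphs with cospectral $k$-token graphs. Smith \cite{smith} proved
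the corresponding statement for $k$ interacting bosons.

For a full spin system, Hen and Young \cite{hen} conjectured that ground-state
observables of the transverse-field Ising model separate all graphs. Vinci et
al.\ \cite{vinci} asked whether the spectrum of that model is a complete
invariant. They found numerically that its ground-state energy separates the
graphs of order at most nine. Szegedy \cite{szegedy} made a related conjecture
for the energies of quantum optimization circuits. Br\'adler et al.\
\cite{bosons} obtained complete invariants from Gaussian boson sampling; these
use output probabilities and infinitely many states per vertex. We know of no
earlier rule, for any finite $d$, whose spectrum was proved to determine every
graph.

We show that for large $d$ almost every rule does so, and that one eigenvalue
suffices for positive rules. Call a symmetric rule \emph{generic} if its free
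entries are algebraically independent over $\mathbb Q$. For a Hermitian rule,
impose the same condition on the free real and imaginary parts. Almost every
rule of either kind is generic.

\begin{theorem}[Reconstruction]\label{thm:radius}
There is an absolute constant $d_0$ with the following property. Let $d\ge d_0$,
and let $\theta$ be a generic positive symmetric rule with $d$ colours. For all
graphs $G,H$, the matrices $M_G(\theta)$ and $M_H(\theta)$ have the same spectral
radius if and only if $G\cong H$.
\end{theorem}

The rule depends neither on the graphs nor on their orders. By the
Lindemann--Weierstrass theorem, one may take its free entries to be
$e^{\sqrt2},e^{\sqrt3},e^{\sqrt5},\ldots$, with one prime for each entry.
Positivity can be dropped if the whole spectrum is used.

\begin{theorem}[Spectral completeness]\label{thm:spectrum}
Let $d\ge d_0$, and let $\theta$ be a generic symmetric rule or a generic
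Hermitian rule with $d$ colours. Then $M_G(\theta)$ and $M_H(\theta)$ are
cospectral if and only if $G\cong H$.
\end{theorem}

For a given pair of graphs, integer weights with linearly many bits are enough.

\begin{corollary}[Integer weights]\label{cor:integer}
Let $d\ge d_0$, and let $G,H$ be nonisomorphic graphs of order at most $n$.
Choose the free entries of a symmetric rule independently and uniformly from
$[N]$. The two spectral radii agree with probability at most $d^{2n}/N$.
\end{corollary}

The proof runs a fixed program on $G$, with the tokens as its memory. The
difficulty is that there are only $O(1)$ bits at each vertex, and no ordering
of the vertices or of their neighbours. The program therefore cannot write down
vertex names. We first construct a set of \emph{pivots} at which large integers
can be stored as neighbourhood sums of bounded functions
(Lemma~\ref{lem:storage}). The graph is determined by functions of small
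support attached to the pivots (Lemma~\ref{lem:profiles}). The stored integers
then specify a labelled tree that determines $G$
(Theorem~\ref{thm:tree}). A polynomial which determines this tree can be
evaluated with bounded memory at each vertex (Proposition~\ref{prop:program}).
Its value governs the leading eigenvalue of a suitable nonsymmetric rule
(Proposition~\ref{prop:separation}). Analytic continuation transfers the
conclusion to generic rules.

Several ingredients adapt known ideas. Alternating individualization with
splitting into components is used by Goldberg \cite{goldberg} and by Kiefer and
Neuen \cite{depth}. The tree polynomial is a labelled variant of Liu's
\cite{liu}. Encoding a computation in a Hamiltonian goes back to Feynman
\cite{feynman}. Replacing an emptiness test by a slow clock is standard for
population protocols and reaction networks \cite{angluin,crn}.

The constant $d_0$ is very large, and we have not optimized it. The theorems do
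not decide the questions above for the particular two-colour models, and they
give no efficient isomorphism test. The off-diagonal entries of the rule are
necessary. The example at the end of the paper shows that diagonal rules, which
are the classical spin models, fail for every $d$.

\section{Pivots and stored integers}\label{sec:pivots}
Let $G$ have vertex set $V$, order $n\ge1$ and adjacency matrix $A$. Write
$\one_X$ for the indicator vector of $X\subseteq V$. For $S\subseteq V$, let
$\cP(S)$ be the partition of $V$ in which $u,w$ share a cell when
$A(y,u)=A(y,w)$ for all $y\in S$.

For a partition $\cP$ and a vertex $v$, take in each cell $X$ the smaller of
$X\cap N_G(v)$ and $X\setminus N_G(v)$, choosing the former in a tie. The union
of these sets is the \emph{minority set} $D(v,\cP)$. Its size does not increase
when $\cP$ is refined.

\begin{definition}\label{def:pivots}
The \emph{pivot construction} starts with $\cP=\{V\}$ and performs the stages
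$j=\lfloor\log_4n\rfloor,\ldots,1,0$. In stage $j$, put $s=4^j$ and perform
rounds, numbered from one, until every minority set has size less than $s$.

At the start of a round, fix the sets $D(v)=D(v,\cP)$. During the round, call a
vertex \emph{disturbed} if its cell has changed since the round began and now
has fewer than $8s$ elements. While some vertex $y$ has $|D(y)|\ge s$ and no
disturbed vertex in $D(y)$, declare one such $y$ a \emph{pivot} and refine $\cP$
by adjacency to $y$.

Let $Y$ be the set of pivots. For $y\in Y$, let $j(y)$ be its stage, $t(y)$ its
round number, and $D_y$ the set $D(y)$ of that round. Put $s_y=4^{j(y)}$.
\end{definition}

Throughout stage $j$, every minority set has size less than $4s$. In particular
$s_y\le|D_y|<4s_y$.

\begin{lemma}\label{lem:pivots}
The construction terminates and has the following properties.
\begin{enumerate}
\item[(a)] A pivot $y$ splits exactly those current cells $X$ which meet $D_y$.
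The parts are $X\cap D_y$ and $X\setminus D_y$, and
$|X\cap D_y|\le|X\setminus D_y|$.
\item[(b)] The sets $D_y$ of one round are pairwise disjoint.
\item[(c)] A vertex of $D_y$ lies in fewer than $4s_y$ sets $D_z$ with $z$ chosen
after $y$.
\item[(d)] Every pivot satisfies $t(y)\le64s_y^2$.
\item[(e)] $D(v,\cP(Y))=\varnothing$ for every $v\in V$.
\end{enumerate}
\end{lemma}
\begin{proof}
A current cell $X$ lies in a cell from the start of the round. Hence adjacency
to $y$ divides it into $X\cap D_y$ and $X\setminus D_y$. If $X$ meets $D_y$, its
vertices are not disturbed. Thus $X$ is unchanged since the start of the round,
or $|X|\ge8s>2|D_y|$. Both cases give (a).

After this refinement, every vertex of $D_y$ lies in a new cell of size less
than $4s$. It stays disturbed for the rest of the round, which proves (b). Its
cell shrinks whenever it belongs to a later $D_z$, which proves (c). Every round
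has a pivot, and every pivot refines $\cP$ properly. Thus the construction
terminates, and (e) holds at the end of stage zero.

For (d), let $v$ be a pivot of the last round of stage $j$. Then $|D(v)|\ge s$ in
every round of this stage. At the end of each such round, $D(v)$ therefore
contains a disturbed vertex. Let $D^0$ be the set $D(v)$ of the first round, and
let $D^*$ be the union of these sets over the stage.

A vertex of $D^*\setminus D^0$ lies in a cell $X$ of this stage with
$|X\setminus D^0|\le|X\cap D^0|$. Any two cells occurring in the construction are
nested or disjoint, so the maximal cells with this property are disjoint.
Consequently $|D^*|\le2|D^0|<8s$. A fixed vertex is disturbed in fewer than $8s$
rounds of the stage, since the sizes of its cell at the ends of those rounds
are distinct and less than $8s$. There are thus at most $64s^2$ rounds.
\end{proof}

\begin{lemma}[Storage]\label{lem:storage}
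For arbitrary integers $(a_y)_{y\in Y}$, there is $b:V\to\{-8,\ldots,8\}$ with
\[
 (Ab)(y)\equiv a_y\pmod{2^{j(y)+1}}\qquad(y\in Y).
\]
\end{lemma}
\begin{proof}
The cells of the construction form a binary tree under splitting. Give every
vertex eight slots. To each split $X=Z\mathbin{\dot\cup}Z'$, where $Z=X\cap D_y$,
we assign $\lceil\sqrt{|Z|}\rceil$ slots in $Z$ and equally many in $Z'$, using no
slot twice.

Make these assignments from the leaves upwards. We claim that at least
$8\sqrt{|X|}$ slots remain in $X$ after $X$ and all cells below it have been
treated. This is clear for a final cell. For a split, put $p=|Z|$ and $q=|Z'|$,
so that $p\le q$. By induction both parts have enough free slots, and the number
left afterwards is at least
\[
 8\sqrt p+8\sqrt q-4\sqrt p\ge8\sqrt{p+q}.
\]
Here we used $\sqrt{p+q}\le\sqrt q+p/(2\sqrt q)\le\sqrt q+\sqrt p/2$.

Pair the slots in the two parts of each split. The splits made by $y$ supply at
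least $\sqrt{|D_y|}\ge2^{j(y)}$ pairs. Let $b(v)$ be the sum of the entries in the
slots of $v$, all initially zero. Entering $+1$ and $-1$ in a pair belonging to
$y$ changes $(Ab)(y)$ by one, with either desired sign. It does not change
$(Ab)(z)$ for an earlier pivot $z$, because the two vertices shared a cell just
before $y$ was chosen. We can therefore treat the pivots in order and give each
its prescribed residue.
\end{proof}

\begin{definition}\label{def:marking}
A \emph{labelling} of $G$ consists of a set $Y\subseteq V$, whose members are
again called pivots, and nonnegative integers $j(y),t(y),\ell(y),m(y)$ for
$y\in Y$. A \emph{marking} is a map
\[
 \chi=(\one_Y,b_0,\ldots,b_{30}):V\longrightarrow\{0,1\}\times\{-8,\ldots,8\}^{31}.
\]
If $(Ab_0)(y)\ne0$ for all $y\in Y$, the marking \emph{stores} the following
labelling. The number $j(y)$ is the $2$-adic valuation of $(Ab_0)(y)$. The
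residues of $(Ab_1)(y),\ldots,(Ab_{30})(y)$ modulo $2^{j(y)+1}$ are the digits of
$t(y),\ell(y),m(y)$ in that base, ten for each number.
\end{definition}

\begin{corollary}\label{cor:storage}
Let $Y,j,t$ come from the pivot construction. If $\ell(y),m(y)<1024s_y^5$ for
all $y\in Y$, then the labelling $(Y,j,t,\ell,m)$ is stored by a marking.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:storage} with $a_y=2^{j(y)}$ to obtain $b_0$, and once more
for each digit. Ten digits suffice, by Lemma~\ref{lem:pivots}(d) and the
equality $2^{10(j(y)+1)}=1024s_y^5$.
\end{proof}

\section{Profiles of the pivots}
The following definitions apply to an arbitrary labelling. A \emph{round} is a
class of pivots with the same pair $(j,t)$. Order the rounds by decreasing $j$
and then by increasing $t$. For $y\in Y$, put
\[
 \cP_y=\cP(\{z\in Y:z\text{ lies in an earlier round than }y\}),\qquad
 D_y=D(y,\cP_y).
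\]
This agrees with Definition~\ref{def:pivots}. The \emph{blocks} of $y$ are the
nonempty sets $X\cap D_y$ with $X\in\cP_y$. We impose two conditions.
\begin{enumerate}
\item[(A1)] The sets $D_y$ of each round are pairwise disjoint.
\item[(A2)] $D(v,\cP(Y))=\varnothing$ for every $v\in V$.
\end{enumerate}
The \emph{$y$-signature} of a vertex $w$ has one entry for each round earlier
than that of $y$. This entry is $\ell(z)$ if $w\in D_z$ for a pivot $z$ of the
round, and is zero if there is no such pivot. Each of these sets $D_z$ is a union
of cells of $\cP_y$. Hence the $y$-signature is constant on each block of $y$.
The third condition is the following.
\begin{enumerate}
\item[(A3)] Distinct blocks of a pivot $y$ have distinct $y$-signatures.
\end{enumerate}

\begin{lemma}\label{lem:names}
For the pivot construction, there are integers $1\le\ell(y)\le64s_y^3$ for which
(A1)--(A3) hold.
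\end{lemma}
\begin{proof}
Lemma~\ref{lem:pivots} gives (A1) and (A2). Say that distinct pivots $z,z'$ of one
round \emph{conflict} if some $D_y$ of a later round meets both $D_z$ and $D_{z'}$.
Fix $z$. There are fewer than $4s_z$ vertices in $D_z$, and each lies in fewer
than $4s_z$ later sets $D_y$. Each of these sets has fewer than $4s_z$ vertices.
By (A1), $z$ thus has fewer than $64s_z^3$ conflicts. Choose $\ell$ greedily so
that conflicting pivots receive different values.

Let $u,w$ lie in different blocks of $y$, and consider the first round that
separates them. It precedes the round of $y$. Since $u,w$ share a cell at its
start, some pivot $z$ of this round has exactly one of them in $D_z$, say $u$.
The signature of $u$ has entry $\ell(z)$ there. The entry of $w$ is zero, or is
$\ell(z')$ for a pivot $z'$ conflicting with $z$. This proves (A3).
\end{proof}

Assume (A1)--(A3), and order signatures lexicographically. For $0\le i<n$, let
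$Z_{y,i}$ consist of those $w\in D_y$ for which exactly $i$ vertices of $D_y$ have
a smaller $y$-signature. The nonempty sets $Z_{y,i}$ are the blocks of $y$. Put
\[
 e_{y,i}(w)=\sum_{v\in Z_{y,i}}\bigl(2A(v,w)-1\bigr)\one_{D(v,\cP_y)}(w),\qquad
 \varphi_y(w)=\bigl(\one_{Z_{y,i}}(w),\,e_{y,i}(w)\bigr)_{0\le i<n}\in\mathbb Z^{2n}.
\]
We call $\varphi_y$ the \emph{profile} of $y$, and write $W_y$ for its support.
The summand defining $e_{y,i}(w)$ is $A(v,w)$ minus the majority value of
$A(v,\cdot)$ on the cell of $w$. Therefore
\begin{equation}\label{eq:cell-constant}
 A\one_{Z_{y,i}}-e_{y,i}\quad\text{is constant on every cell of }\cP_y.
\end{equation}
Also $W_y\subseteq D_y\cup\bigcup_{v\in D_y}D(v,\cP_y)$. For the pivot
construction this gives
\begin{equation}\label{eq:support}
 |W_y|\le16s_y^2.
\end{equation}

\begin{lemma}\label{lem:profiles}
Suppose that (A1)--(A3) hold. Then $A$ is determined by the degree function on
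$V$ and the family $(j(y),t(y),\varphi_y)_{y\in Y}$, where $Y$ is regarded only as
an index set.
\end{lemma}
\begin{proof}
We recover, round by round, the current partition $\cP$ and all vectors $A\one_X$
with $X\in\cP$. Initially $\cP=\{V\}$, and $A\one_V$ is the degree function.

Let $Z=Z_{y,i}$ be a block of the next round. The profile gives $Z$ and
$e=e_{y,i}$. By \eqref{eq:cell-constant}, $A\one_Z=e+\sum_{X\in\cP}c_X\one_X$ for
some numbers $c_X$. Since $A$ is symmetric,
\[
 c_X|X|=\langle\one_Z,A\one_X\rangle-\langle e,\one_X\rangle .
\]
The right side is known, so $A\one_Z$ is known. By (A1), the next partition
consists of the blocks of this round and the nonempty remainders of the old
cells. The vectors for the remainders follow by subtraction.

After the last round, (A2) gives $A(v,w)=(A\one_X)(v)/|X|$, where $X$ is the cell
of $w$.
\end{proof}

\section{The decomposition tree}
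Continue to assume (A1)--(A3). We now treat $Y$ and $V$ as disjoint sets, by
taking a second copy of each pivot. For $S\subseteq Y$ and $w\in V$, put
\[
 [w]_S=\{u\in V:\varphi_y(u)=\varphi_y(w)\text{ for all }y\in S\}.
\]
Let $\Gamma_S$ be the bipartite graph on $Y\sqcup V$ in which $y$ is adjacent to
$w$ when $w\in W_y$ and $\varphi_y$ is not constant on $[w]_S$. Enlarging $S$ can
only delete edges, and every member of $S$ is isolated in $\Gamma_S$.

Let $\beta_S(w)$ be the largest value of $|W_z|$ over the neighbours $z$ of $w$ in
$\Gamma_S$, or zero if $w$ is isolated. For a pivot $y$ with $|W_y|=k$, define
\begin{equation}\label{eq:potential}
 \mu_S(y)=\sum_{w\in W_y}\Bigl(\min\{|[w]_S|,\,k+1\}+\min\{\beta_S(w),\,k+1\}\Bigr).
\end{equation}
No term increases when $S$ is enlarged, and $k\le\mu_S(y)\le2k(k+1)$.
A component is \emph{nontrivial} if it has more than one element.

\begin{lemma}\label{lem:drop}
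Let $C$ be a component of $\Gamma_S$, let $y\in C$ be a pivot, and put
$S'=S\cup\{y\}$. Every nontrivial component $C'\subseteq C$ of $\Gamma_{S'}$
contains a pivot $y'$ with $\mu_{S'}(y')<\mu_S(y')$.
\end{lemma}
\begin{proof}
Since $y\notin C'$, some edge $zw$ of $\Gamma_S$, with $z\in Y$ and $w\in V$, has
exactly one end in $C'$. This edge is absent from $\Gamma_{S'}$. Thus $\varphi_z$
is a nonzero constant on $[w]_{S'}$ and is not constant on $[w]_S$. Consequently
\[
 |[w]_{S'}|\le|W_z|,\qquad |[w]_{S'}|<|[w]_S|.
\]
If $z\in C'$, take $y'=z$. The first minimum at $w$ in \eqref{eq:potential}
decreases.

If $w\in C'$, let $y'$ be a neighbour of $w$ in $\Gamma_{S'}$ for which
$k=|W_{y'}|$ is largest. When $|W_z|\le k$, the first minimum at $w$ again
decreases. When $|W_z|>k$, we have $\beta_S(w)\ge k+1$ and $\beta_{S'}(w)=k$, so
the second minimum decreases.
\end{proof}

For a component $C$ of $\Gamma_S$, define a rooted tree $T(S,C)$ on $C$ as
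follows. If $C$ has one element, this is the whole tree. Otherwise select a
pivot $y\in C$ as its root. Attach below $y$ the trees $T(S\cup\{y\},C')$, one for
each component $C'\subseteq C\setminus\{y\}$ of $\Gamma_{S\cup\{y\}}$. Finally, join
the trees $T(\varnothing,C)$, over all components $C$ of $\Gamma_\varnothing$, to a
new root. The labels $m(y)$ prescribe the selections.
\begin{enumerate}
\item[(A4)] For each pair $(S,C)$ met in this recursion with $C$ nontrivial,
exactly one pivot $y\in C$ satisfies $\mu_S(y)=m(y)$. This is the pivot selected.
\end{enumerate}
A marking $\chi$ is \emph{admissible} if it stores a labelling satisfying
(A1)--(A4). We write $T_{G,\chi}$ for the resulting tree.

The elements of $V$ are leaves of this tree. For $a\in Y\sqcup V$, let $S(a)$ be
the set of pivots which are proper ancestors of $a$, listed from the top. The
subtree at $a$ consists of the component of $a$ in $\Gamma_{S(a)}$. Put
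$\pi_a(w)=(\varphi_y(w))_{y\in S(a)}$. We attach the following \emph{data} to the
nodes:
\[
\begin{aligned}
 w\in V&:\quad \deg_G(w)\text{ and }\pi_w(w);\\
 y\in Y&:\quad j(y),\ t(y)\text{ and the multiset }
       \{(\pi_y(w),\varphi_y(w)):w\in V\}.
\end{aligned}
\]
The data of a node also record $n$ and whether the node is in $V$ or in $Y$.
The root has empty data.

\begin{theorem}\label{thm:tree}
Every graph $G$ has an admissible marking. For every admissible marking $\chi$,
the isomorphism type of the rooted tree $T_{G,\chi}$ with its data determines the
isomorphism type of $G$.
\end{theorem}
\begin{proof}
\emph{Step 1: construct the marking.}
Take $Y,j,t$ from the pivot construction and $\ell$ from Lemma~\ref{lem:names}.
Build the tree with the following selections. In a nontrivial component of
$\Gamma_\varnothing$, select any pivot. In every later nontrivial component,
select a pivot supplied by Lemma~\ref{lem:drop}. Put $m(y)=\mu_{S(y)}(y)$ for
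selected pivots and $m(y)=0$ for the others.

Consider a pair $(S,C)$ with selected pivot $y$. Then $\mu_S(y)=m(y)$. Let
$z\ne y$ be another pivot of $C$. If $z$ is never selected, then
$\mu_S(z)\ge|W_z|>0=m(z)$. Otherwise $z$ is selected below $y$. Let $S^-$ be $S(z)$
without the parent of $z$. Then $S\subseteq S^-$, and the choice of $z$ gives
\[
 m(z)=\mu_{S(z)}(z)<\mu_{S^-}(z)\le\mu_S(z).
\]
Thus (A4) holds. By \eqref{eq:support}, $m(y)\le544s_y^4$, so
Corollary~\ref{cor:storage} supplies the marking.

\emph{Step 2: recover the graph.}
Let $\chi$ be any admissible marking. The tree identifies the sets $V$ and $Y$.
We recover $\varphi_y(w)$ for all $w\in V$ by induction on the depth of $y$. If
$w$ is a descendant of $y$, the value appears in the data of $w$.

Otherwise $yw$ is not an edge of $\Gamma_{S(y)}$. The list $\pi_y(w)$ is known by
induction. The values paired with this list in the data of $y$ are exactly the
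values of $\varphi_y$ on $[w]_{S(y)}$. If there is only one, it is $\varphi_y(w)$.
If there are several, the absence of the edge gives $w\notin W_y$, so
$\varphi_y(w)=0$. All profiles are now known, and Lemma~\ref{lem:profiles}
recovers $A$.
\end{proof}

\section{Evaluation with bounded memory}
\subsection{The tree polynomial}
Write the data of a node $a$ as a list of integers $(a_1,a_2,\ldots)$, in a fixed
uniquely readable format with multisets sorted lexicographically. Its length
and entries are bounded by a fixed polynomial in $n$. Fix an injection
$\langle\cdot,\cdot\rangle:\mathbb N\times\mathbb Z\to\mathbb N$ obtained from the
usual quadratic pairing function, and put $c(a)=\sum_i2^{\langle i,a_i\rangle}$.
This nonnegative integer determines the data. With indeterminates $\xi,\eta$,
define
\begin{equation}\label{eq:tree-polynomial}
 \Phi_a=\eta+\bigl(\xi+2c(a)\eta\bigr)\prod_{a'\text{ child of }a}\Phi_{a'}.
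\end{equation}
Let $\Phi_{G,\chi}$ be the polynomial at the root of $T_{G,\chi}$. It is nonzero
and has nonnegative integer coefficients. The next proof follows Liu's argument
for rooted trees \cite{liu}.

\begin{lemma}\label{lem:polynomial}
If $\chi,\chi'$ are admissible markings of $G,H$ and
$\Phi_{G,\chi}=\Phi_{H,\chi'}$, then $G\cong H$.
\end{lemma}
\begin{proof}
By induction, $\Phi_a$ is monic in $\xi$, its degree is the order of the subtree
at $a$, and it is a power of $\xi$ modulo $\eta$. The coefficient of $\eta$ in
$\Phi_a(0,\eta)$ is odd. Eisenstein's criterion at the prime $\eta$ of
$\mathbb Q[\eta]$ therefore shows that $\Phi_a$ is irreducible.

Thus \eqref{eq:tree-polynomial} displays the factorization of $\Phi_a-\eta$ into
monic irreducibles. The factor $\xi+2c(a)\eta$ is recognizable, because a child
polynomial of degree one has an odd coefficient of $\eta$. Hence $\Phi_a$
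determines $c(a)$ and the multiset of child polynomials. By induction it
determines the subtree and its data. Apply Theorem~\ref{thm:tree}.
\end{proof}

\subsection{Programs}
\begin{definition}\label{def:program}
A \emph{program} has a finite set $R$ of records and a finite set $Q$ of states,
including distinct start and final states. A \emph{configuration} on $G$ is a pair
$(q,r)\in Q\times R^V$. Each nonfinal state carries one of three instructions.
\begin{enumerate}
\item A \emph{selection} specifies $R'\subseteq R$ and $f:R'\to R$. If some
vertex has its record in $R'$, the instruction succeeds and applies $f$ to the
record of one such vertex. Otherwise it fails.
\item An \emph{edge test} specifies $R',R''\subseteq R$. It succeeds if some edge
$uv$ has $r(u)\in R'$ and $r(v)\in R''$, and fails otherwise.
\item A \emph{branch} lists possible next states, each with a weight in
$\{1,2,\xi,\eta\}$. An empty list rejects the run.
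\end{enumerate}
The first two instructions name a next state for success and one for failure.
The \emph{weight} of a run is the product of its branch weights and of a factor
$1/k$ for each successful selection among $k$ eligible vertices. Let $K_G(r,r')$
be the total weight of the runs from $(\mathrm{start},r)$ to $(\mathrm{final},r')$.
The program is \emph{acyclic} if, on every graph, no configuration can lead back
to itself, even when selections and edge tests are allowed to fail arbitrarily.
\end{definition}

\begin{proposition}\label{prop:program}
There is an acyclic program such that, for every graph $G$, the matrix $K_G$ is
diagonal and its nonzero entries are the polynomials $\Phi_{G,\chi}$ of the
admissible markings.
\end{proposition}
\begin{proof}
A record consists of a value of the marking, which is never changed, and a fixed
number of work bits. Each work bit defines a subset of $V$, called a
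\emph{register}.

\emph{Step 1: basic operations.}
Every loop will have the following form. It selects a vertex at which a
specified work bit has a specified value, flips that bit, and possibly sets
another bit there. It then runs a body which does not change the first
register, and repeats until the selection fails. Such a loop makes at most $n$
passes, whatever the outcomes of the tests. A program built from these loops,
conditionals and branches is therefore acyclic. Subroutines are written out in
full with their own registers. There is no recursion.

These loops can clear a register, and can run through the vertices in an
arbitrary order. A vertex variable is a singleton register. Selections read or
change the record of its vertex, and an edge test decides whether two such
vertices are adjacent. The size of a register is a counter in $\{0,\ldots,n\}$,
which selections can increase, decrease and test for zero. A fixed number of
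counters, read in base $n+1$ with a sign, holds any polynomially bounded integer.
A vertex loop followed by one further copy of its body makes $n+1$ passes, so
nested loops run through any polynomial range. Repeated increments give
comparison, addition, multiplication and division with remainder.

Consider functions of $(G,\chi)$ and of a fixed number of vertices, vertex sets
and polynomially bounded integers, with values of the same kinds. Call such a
function \emph{computable} if a subroutine without branches returns its value
for every choice of eligible vertices, and clears its other registers.
Computable functions are closed under composition and Boolean operations. They
are closed under quantification, counting, summation, minima and maxima over
vertices or over a polynomial range of integers. We can also form the set of
vertices with a computable property, and iterate a computable operation on
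sets polynomially many times.

\emph{Step 2: compute the tree.}
Each $(Ab_i)(y)$ is a sum over vertices. Hence $j,t,\ell,m$ are computable; they
are at most $(16n)^{10}$. The partitions $\cP_y$ and $\cP(Y)$ are never stored.
Whether two vertices share a cell is decided when needed, by quantifying over
pivots. Counting then decides membership in the minority sets. Two signatures
are compared by finding the first round at which they differ. Thus (A1)--(A3),
the sets $Z_{y,i}$ and $W_y$, and each coordinate of $\varphi_y(w)$ are computable.

Given $S$ in a register, the classes $[w]_S$, adjacency in $\Gamma_S$ and the
numbers $\mu_S(y)$ are computable from their definitions. A subset of
$Y\sqcup V$ occupies two registers. The component of a node $a$ in $\Gamma_S$ is
found by adding all neighbours $2n$ times.

To list $S(a)$, start with $S=\varnothing$ and repeat the following at most $n+1$
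times. Compute the component $C$ of $a$ in $\Gamma_S$, and stop if $C=\{a\}$.
Otherwise check that exactly one pivot $y\in C$ has $\mu_S(y)=m(y)$. Stop if
$y=a$, and add $y$ to $S$ if not. Running this for every $a$ decides (A4). For an
admissible marking it also gives the depth of $a$ and its ancestor at any
specified depth.

Consequently each coordinate of $\pi_a(w)$ is computable. Counting the
lexicographically smaller members of a multiset locates each member in its
sorted list. Every entry of the data, and hence every binary digit of $c(a)$, is
therefore computable. Only polynomially many digit positions occur.

\emph{Step 3: form the polynomial.}
Expanding \eqref{eq:tree-polynomial} gives
\begin{equation}\label{eq:expansion}
 \Phi_{G,\chi}=\sum_U\eta^{|\partial U|}\prod_{a\in U}\bigl(\xi+2c(a)\eta\bigr).
\end{equation}
Here $U$ runs over the sets of nodes closed under taking parents, including the
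empty set. The set $\partial U$ consists of the nodes outside $U$ all of whose
proper ancestors lie in $U$.

The program first rejects if any work bit is set or if $\chi$ is not admissible.
It then runs through the nodes, branching with weights $1,1$ on whether each
belongs to $U$. Every set $U$ receives total weight one, in whatever order the
nodes are visited. It rejects unless $U$ is closed under taking parents. It
takes a branch of weight $\eta$ for each node of $\partial U$.

For each $a\in U$, it branches with weights $\xi$ and $\eta$. In the second case
it runs through the positions $i$ of the nonzero binary digits of $c(a)$. Until a
position has been chosen, it branches with weights $1,1$ between choosing and
passing. It rejects if none is chosen, and otherwise takes $i+1$ branches of
weight two. The total for $a$ is $\xi+2c(a)\eta$. Finally the program clears all
registers. Every completed run ends with its initial records, and the total
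weight is \eqref{eq:expansion}.
\end{proof}

\section{Completion of the reconstruction theorem}
For a square matrix $M$, let $\rho(M)$ be its spectral radius and $\alpha(M)$ the
largest real part of an eigenvalue. Put $\lambda_G(\theta)=\alpha(M_G(\theta))$.
For a positive rule this is the spectral radius. The matrix of a disjoint union
is a Kronecker sum, so
\begin{equation}\label{eq:additive}
 \lambda_{G\sqcup G'}=\lambda_G+\lambda_{G'}.
\end{equation}
The graph with no vertices has value zero.

We use two standard facts. First, if a real matrix $M$ has nonnegative
off-diagonal entries, then $\alpha(M)$ is an eigenvalue, and it is algebraically
simple when $M$ is irreducible \cite[Chapter~8]{horn}. Second, let $\Omega$ be
symmetric and negative semidefinite, and let $\Pi\ne0$ be the orthogonal
projection onto its kernel. For every matrix $B$ of the same size,
\begin{equation}\label{eq:averaging}
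 \lim_{\kappa\to\infty}\alpha(\kappa\Omega+B)=\alpha\bigl(\Pi B|_{\ker\Omega}\bigr).
\end{equation}
This is first-order perturbation of the semisimple eigenvalue zero of
$\Omega+\kappa^{-1}B$ \cite[Chapter~II, Section~2.3]{kato}.

Fix the program of Proposition~\ref{prop:program}, put $d_0=|R|(1+2|Q|)$, and let
$d\ge d_0$. Identify $d_0$ of the colours with
\[
 R\times(\{\circ\}\sqcup Q\sqcup\overline Q),
\]
where $\overline Q$ is a copy of $Q$. Call the other colours \emph{idle}. A symbol
in $Q$ is a \emph{forward head}, and a symbol in $\overline Q$ is a
\emph{backward head}. Let $J$ be the permutation matrix which exchanges each
forward head with its copy, keeps the records, and fixes the remaining colours.
For a rule $\theta=(g,h)$, put
\[
 \theta^\dagger=\bigl(Jg^{\mathsf T}J,\ (J\otimes J)h^{\mathsf T}(J\otimes J)\bigr).
\]

\begin{proposition}\label{prop:separation}
If $G\not\cong H$, there is a real rule $\theta=\theta^\dagger$ with nonnegative
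off-diagonal entries such that $\lambda_G(\theta)\ne\lambda_H(\theta)$.
\end{proposition}
\begin{proof}
\emph{Step 1: define the rule.}
To give a local change \emph{rate} $p$ means to add $p$ to its entry of $g$ or $h$
and to subtract $p$ from the diagonal entry in the same row. Changes on an edge
are included in both orientations.

In the rule $\theta_1$, a head of either kind moves at rate one to each
neighbour with symbol $\circ$. The records stay in place. In addition, an edge
with heads at both ends has diagonal entry $-1$, as does a vertex with an idle
colour. This rule is symmetric, and $\theta_1^\dagger=\theta_1$.

The rule $\theta_2$ depends on positive numbers $\xi,\eta,\eps,\omega$. It acts
only where there is a forward head, according to the state of that head.
\begin{itemize}
\item For a selection, if the record under the head lies in $R'$, then at rate
one it is rewritten and the head takes the success state.
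\item For an edge test, if the record under the head lies in $R'$, then the head
takes the success state at rate one for each neighbour with symbol $\circ$ and
record in $R''$.
\item For both instructions, the head takes the failure state at rate $\eps$,
whatever the records are.
\item For a branch, the entries leading to the next states are their weights,
and the diagonal entry is $-1$.
\item In the final state, the entry leading to the start state is $\omega$, and
the diagonal entry is $-1$.
\end{itemize}
Put $\theta=\kappa\theta_1+\theta_2+\theta_2^\dagger$ with $\kappa>0$. Then
$\theta=\theta^\dagger$, and its off-diagonal entries are nonnegative.

\emph{Step 2: average the position of the head.}
Let $C$ be a connected graph of order $n$, and put $\Omega=M_C(\theta_1)$. Then
$-\Omega$ is the Laplacian of the graph of head moves plus a nonnegative diagonal
matrix. Its kernel is spanned by the indicators of those components of the move
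graph on which this diagonal matrix vanishes. Idle colours are thereby excluded.
So are colourings with two or more heads, since in a connected graph two nearest
heads can be moved until they are adjacent. The remaining components are the
single colourings without a head, and the sets of $n$ colourings with fixed
records and one head in a fixed state.

The compression of $M_C(\theta_2+\theta_2^\dagger)$ to this kernel is
$0\oplus L_C\oplus L_C^{\mathsf T}$. The three blocks correspond to no head, one
forward head and one backward head. The matrix $L_C$ is indexed by program
configurations, and is obtained by averaging $M_C(\theta_2)$ over the $n$ head
positions. By \eqref{eq:averaging},
\begin{equation}\label{eq:limit}
 \lim_{\kappa\to\infty}\lambda_C(\theta)=\max\{0,\alpha(L_C)\}.
\end{equation}

\emph{Step 3: determine the sign of $\alpha(L_C)$.}
We can write
\[
 L_C=\omega F-N,\qquad N=\Lambda(I-P_\eps).
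\]
Here $F$ has entry one from $(\mathrm{final},r)$ to $(\mathrm{start},r)$ for each
$r$, and is zero elsewhere. The matrix $\Lambda$ is diagonal. Its entry is one at
branch and final configurations. At a selection or edge test with $k$ eligible
vertices or ordered edges, its entry is $k/n+\eps$. The matrix $P_\eps$ records
the steps of the program. It gives each branch its weight. It gives each
eligible vertex or ordered edge weight $1/(k+n\eps)$, and gives failure weight
$n\eps/(k+n\eps)$.

Since the program is acyclic, $P_\eps$ is strictly triangular in a suitable
order, independent of $\eps$. Let $K_{C,\eps}$ be the block of $(I-P_\eps)^{-1}$
from start configurations to final configurations. As $\eps\to0$, the entries of
$P_\eps$ tend to the step weights of Definition~\ref{def:program}. Thus
$K_{C,\eps}\to K_C$, and Proposition~\ref{prop:program} gives
\begin{equation}\label{eq:maximum}
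 \lim_{\eps\to0}\rho(K_{C,\eps})=\psi_C,\qquad\text{where }
 \psi_C=\max_{\chi\text{ admissible}}\Phi_{C,\chi}(\xi,\eta).
\end{equation}
By Theorem~\ref{thm:tree}, this maximum exists and is positive.

For $\tau\ge0$, the matrix $(\tau I+N)^{-1}$ is entrywise nonnegative and
nonincreasing in $\tau$, and it tends to zero as $\tau\to\infty$. Hence
$\gamma(\tau)=\rho(\omega(\tau I+N)^{-1}F)$ is continuous and nonincreasing, with
limit zero and $\gamma(0)=\omega\rho(K_{C,\eps})$. If $\gamma(0)>1$, then
$\gamma(\tau)=1$ for some $\tau>0$. The nonnegative matrix defining $\gamma(\tau)$
then has eigenvalue one, so $\tau$ is an eigenvalue of $L_C$. Conversely, if
$\tau=\alpha(L_C)>0$, then $\tau$ is an eigenvalue of $L_C$, and
$\gamma(0)\ge\gamma(\tau)\ge1$. Together with \eqref{eq:maximum}, this shows that
for all sufficiently small $\eps$,
\begin{equation}\label{eq:threshold}
 \omega\psi_C>1\ \Longrightarrow\ \alpha(L_C)>0,\qquad
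 \omega\psi_C<1\ \Longrightarrow\ \alpha(L_C)\le0.
\end{equation}

\emph{Step 4: choose the parameters.}
By \eqref{eq:additive}, we may cancel isomorphic components of $G$ and $H$. Assume
that they have none in common. At least one of them is still nonempty. Choose
$\xi,\eta>0$ algebraically independent. By Lemma~\ref{lem:polynomial},
nonisomorphic connected graphs have different values of $\psi$.

After exchanging $G,H$ if necessary, some component of $G$ thus has a larger
value than every component of $H$. Choose $\omega>0$ so that $\omega\psi_C>1$ for
this component, while $\omega\psi_C<1$ for all components of $H$. Then choose
$\eps$ as in \eqref{eq:threshold}. By \eqref{eq:additive} and \eqref{eq:limit},
$\lambda_G(\theta)$ tends to a positive number and $\lambda_H(\theta)$ tends to
zero as $\kappa\to\infty$. A large $\kappa$ gives the required rule.
\end{proof}

\begin{lemma}\label{lem:continuation}
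If $G\not\cong H$, then $\delta=\lambda_G-\lambda_H$ is real analytic and not
identically zero on the positive symmetric rules.
\end{lemma}
\begin{proof}
Let $\mathcal O$ be the convex open set of real rules with positive off-diagonal
entries. For such a rule, $M_G$ and $M_H$ are irreducible. Their leading
eigenvalues are simple, so $\delta$ is real analytic on $\mathcal O$.

Suppose that $\delta$ vanishes on the positive symmetric rules. Let
$\theta_*=(\one\one^{\mathsf T},0)$, where $\one$ is the all-ones vector of length
$d$. The largest eigenvalues of $M_G(\theta_*)$ and $M_H(\theta_*)$ are simple. On
a small ball of complex rules about $\theta_*$, the eigenvalues of largest real
part are therefore holomorphic. Their difference $\widetilde\delta$ agrees with
$\delta$ on the part of $\mathcal O$ in this ball. It vanishes on a nonempty open
set of real symmetric rules. Hence it vanishes at every complex rule in the
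ball with $g=g^{\mathsf T}$ and $h=h^{\mathsf T}$.

Put $\Sigma=\frac12(I+J)+\frac{\mathrm i}2(I-J)$. Then
\[
 \Sigma^{\mathsf T}=\Sigma,\qquad\Sigma^2=J,\qquad\Sigma\one=\one.
\]
Conjugate $g$ by $\Sigma$ and $h$ by $\Sigma\otimes\Sigma$. This operation fixes
$\theta_*$ and preserves the spectra of $M_G$ and $M_H$. If $g^{\mathsf T}=JgJ$,
then $(\Sigma g\Sigma^{-1})^{\mathsf T}=\Sigma^{-1}JgJ\Sigma=\Sigma g\Sigma^{-1}$,
and the same calculation applies to $h$. Thus $\widetilde\delta$ vanishes at all
rules $\theta=\theta^\dagger$ sufficiently close to $\theta_*$.

It follows that $\delta$ vanishes on a nonempty relatively open subset of the
convex set $\{\theta\in\mathcal O:\theta=\theta^\dagger\}$. By analyticity it
vanishes on that set, and by continuity on its closure. This closure contains
the rule of Proposition~\ref{prop:separation}, since we may add a small positive
constant to every entry. This is a contradiction.
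\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:radius} and Corollary~\ref{cor:integer}]
Isomorphic graphs give permutation-similar matrices. Suppose that
$G\not\cong H$. Regard the free entries of a symmetric rule as indeterminates,
and write
\[
 \det\bigl(\zeta I-M_G(\theta)\otimes I+I\otimes M_H(\theta)\bigr)
   =\zeta^k\,\Psi(\zeta,\theta),
\]
with $k$ as large as possible. Then $\Psi(0,\theta)$ is a nonzero polynomial with
integer coefficients. Its degree is at most $d^{|V(G)|+|V(H)|}$.

For every positive symmetric rule, $\zeta=\delta(\theta)$ is a root of the
determinant. These rules form a connected open set in the space of symmetric
rules, so Lemma~\ref{lem:continuation} gives $\Psi(\delta(\theta),\theta)=0$
throughout it. Equality of the two spectral radii therefore implies
$\Psi(0,\theta)=0$. This is impossible for a generic rule, which proves the
theorem. The Schwartz--Zippel bound applied to $\Psi(0,\theta)$ proves the
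corollary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spectrum}]
Let $G\not\cong H$. By Theorem~\ref{thm:radius}, some coefficient of the difference
of the two characteristic polynomials is nonzero at a symmetric rule. This
coefficient is thus a nonzero polynomial over $\mathbb Q$ in the free entries of
a symmetric rule. It is also a nonzero polynomial over $\mathbb Q(\mathrm i)$ in
the free real and imaginary parts of a Hermitian rule. It cannot vanish at a
generic rule of either kind.
\end{proof}

We finish with a routine parity example showing that diagonal rules never
suffice. Fix $d$ and put $p=d+2$. Take terminals $1,\ldots,p$ and a vertex $o$.
For each even permutation $\pi$ of $[p]$, add a path
$o,v_{\pi,1},\ldots,v_{\pi,p}$, and join $v_{\pi,i}$ to the terminal $\pi(i)$. For
any permutation $\sigma$, obtain $G_\sigma$ by attaching $\sigma(i)$ leaves to
terminal $i$. The terminals are the neighbours of the leaves, and $o$ is the only
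other vertex with no terminal neighbour. An isomorphism between two such graphs
therefore permutes the terminals evenly. Hence $G_\sigma\not\cong G_{\sigma'}$
when $\sigma,\sigma'$ have opposite parity.

For a diagonal rule and a real number $\beta$, summing first over the colours of
the nonterminals gives
\[
 \operatorname{tr}\exp\bigl(\beta M_{G_\sigma}(\theta)\bigr)
   =\sum_{c\in[d]^p}f(c)\prod_{i=1}^p u(c_i)^{\sigma(i)},
\]
where $f$ and $u$ do not depend on $\sigma$. The function $f$ is invariant under
even permutations of the terminals. Since $p>d$, each $c$ is fixed by a
transposition, so $f$ is invariant under all permutations. The trace is thus
independent of $\sigma$ for every $\beta$. All the graphs $G_\sigma$ are therefore
cospectral for every diagonal rule with $d$ colours.

\end{document}
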